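\documentclass[11pt,oneside]{article}
\usepackage{geometry}
\usepackage{mathrsfs,amssymb,amsmath,amsthm,stmaryrd}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\bbN}{\mathbb{N}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\mcD}{\mathcal{D}}
\newcommand{\mcI}{\mathcal{I}}
\newcommand{\mcJ}{\mathcal{J}}
\newcommand{\mcK}{\mathcal{K}}
\newcommand{\mcR}{\mathcal{R}}
\newcommand{\scT}{\mathscr{T}}
\newcommand{\bfA}{\mathbf{A}}
\newcommand{\bfT}{\mathbf{T}}
\newcommand{\bfG}{\mathbf{G}}
\newcommand{\mfs}{\mathfrak{s}}
\newcommand{\lp}{\llparenthesis\,}
\newcommand{\rp}{\,\rrparenthesis}
\newcommand{\lb}{\llbracket}
\newcommand{\rb}{\rrbracket}
\newcommand{\tri}{|\!|\!|}
\allowdisplaybreaks

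\title{A short proof of the reconstruction theorem and the multilevel
Schauder estimate for singular modelled distributions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give short, self-contained proofs of the reconstruction theorem and the
multilevel Schauder estimate for singular modelled distributions, in the
semigroup setting of Hoshino and Takano. The reconstruction is the only orbit
of the semigroup that stays close to a given approximate orbit. The Schauder
estimate is reduced to one lemma, which involves neither models nor weights:
if finitely many distributions add up to zero, then the Taylor polynomials of
their regularizations almost add up to zero.
\end{abstract}

\section{Introduction}

In Hairer's theory of regularity structures \cite{Hai14}, the solution of a
singular stochastic PDE is described by a \emph{modelled distribution}, that
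is, by a local expansion at each point of spacetime. Two analytic results make
this description usable. The \emph{reconstruction theorem}
\cite[Theorem 3.10]{Hai14} produces the distribution that has the given
expansions, and the \emph{multilevel Schauder estimate}
\cite[Theorem 5.12]{Hai14} tells how the expansions are transformed by a
regularizing kernel. Other proofs of the first result can be found in
\cite{ST18,OW19,FH20,CZ20,ZK23}. The second was reproved in terms of germs by
Broux, Caravenna and Zambotti \cite{BCZ24}, whose approach is carried over to
manifolds in \cite{CDRS26}. Sauer and Smith \cite{SS24} obtained related
estimates for constant coefficient operators by a blow-up argument. The
shortest joint treatment that we know is Hoshino's \cite{Ho25}, which builds
on \cite{OW19,BH20} and measures regularity with an operator semigroup.

Initial value problems require \emph{singular modelled distributions}, whose
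coefficients may blow up at time zero \cite[Section 6]{Hai14}. Hoshino and
Takano \cite{HT24} extended the semigroup approach to this class, for
semigroups that need not be translation invariant or symmetric. Their proofs
adapt those of \cite{Ho25}, to which they refer for several steps.

The aim of this paper is to give simpler proofs of their two theorems
(Theorems \ref{thm:rec} and \ref{thm:sch}, Corollaries \ref{cor:rec} and
\ref{cor:sch}), without quoting any result. There are two simplifications.
\begin{itemize}
\item[(i)]
In \cite{HT24} the reconstruction is built by two successive limits, and its
uniqueness rests on a scale of Besov spaces whose weights vanish at time zero.
We identify a distribution with its orbit under the semigroup. One geometric
series in a weighted supremum norm then gives existence, uniqueness takes one
line, and that scale of spaces is not needed.
\item[(ii)]
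In \cite{HT24} the size of the abstract convolution $\mcK f$ is estimated by
two decompositions, one for small scales and one for large scales. Its
increments and its reconstruction need two further arguments, for which the
reader is sent to \cite{Ho25}. We separate scales only once, in Lemma
\ref{lem:key}. If $\Lambda$ is a reconstruction of $f$ and
$\Lambda_x=\Lambda-\Pi_xf(x)$, the bounds on the size and on the increments
are this lemma applied to the trivial identities
\[
\Pi_xf(x)+\Lambda_x-\Lambda=0,\qquad
\Pi_y\big(f(y)-\Gamma_{yx}f(x)\big)+\Lambda_y-\Lambda_x=0 .
\]
The reconstruction of $\mcK f$ is read off from the second application.
\end{itemize}

Several ingredients are known. The dyadic telescoping in (i) comes from
\cite{OW19,Ho25} and is a form of the sewing argument, cf.\ \cite{GT10}.
Cutting a kernel at the scale of the increment, and the algebraic identity
\eqref{eq:increment}, are in \cite{Hai14}. Viewing the polynomial part of
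$\mcK f$ as made of Taylor polynomials of homogeneous germs is the standpoint
of \cite{BCZ24}, and our pointwise seminorm is in the spirit of \cite{CZ61}.
Lemma \ref{lem:weight}, Proposition \ref{prop:global}, Lemma \ref{lem:coh} and
Lemma \ref{lem:local} are versions of estimates in \cite{Ho25,HT24}, which we
reprove. What we have not found elsewhere is Lemma \ref{lem:key} and the
reduction of all the estimates on $\mcK f$ to it.

We cover the whole range of exponents and weights of \cite{HT24}, but a few
statements there need adjusting. Most notably, the reconstruction has finite
Besov norm at the endpoint exponent, but need not be a limit of continuous
functions in that norm. Remarks \ref{rem:example} and \ref{rem:compare} list
the adjustments. We do not revisit the application to the parabolic Anderson
model.

Section \ref{sec:pre} introduces the function spaces and the one integral
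inequality that we need. Section \ref{sec:rec} contains the reconstruction
theorem and Section \ref{sec:sch} the multilevel Schauder estimate.

\bigskip
\noindent{\bf Notations}
\medskip

We fix $d\ge1$, a scaling $\mfs\in[1,\infty)^d$ and $\ell>0$. For
$k\in\bbN^d$, $x\in\bbR^d$ and $t>0$, where $\bbN=\{0,1,\dots\}$, we put
\[
|\mfs|=\sum_i\mfs_i,\quad |k|_\mfs=\sum_i\mfs_ik_i,\quad
\|x\|_\mfs=\sum_i|x_i|^{1/\mfs_i},\quad
t^{\pm\mfs/\ell}x=(t^{\pm\mfs_i/\ell}x_i)_{i},
\]
and $\bbN[\mfs]=\{|k|_\mfs\,;\,k\in\bbN^d\}$. The constants hidden in
$\lesssim$ may depend on the semigroup, the weights, the regularity structures
and the exponents. They never depend on points, scales, models or modelled
distributions.

\section{Preliminaries}\label{sec:pre}

Let $G:\bbR^d\to[0,\infty)$ be measurable, and set
$G_t(x)=t^{-|\mfs|/\ell}G(t^{-\mfs/\ell}x)$.

\subsection{Weighted Besov space}

\begin{defi}
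A continuous function $w:\bbR^d\to(0,1]$ is a \emph{$G$-controlled weight} if
it comes with a continuous function $w^*:\bbR^d\to[1,\infty)$ such that
$w(x+y)\le w^*(x)w(y)$ for all $x,y$, and
\begin{equation}\label{eq:control}
\sup_{0<t\le T}\,\sup_{x\in\bbR^d}\|x\|_\mfs^n\,w^*(t^{\mfs/\ell}x)\,G(x)<\infty
\qquad(n\ge0,\ T>0).
\end{equation}
We write $\|g\|_{L^\infty(w)}=\|wg\|_{L^\infty}$, and $C(w)$ for the space of
continuous functions on which this norm is finite.
\end{defi}

As in \cite{HT24}, when a product $wv$ is called $G$-controlled, it is
understood that $(wv)^*=w^*v^*$.

\begin{defi}\label{def:Q}
Continuous kernels $Q_t:\bbR^d\times\bbR^d\to\bbR$, $t>0$, form a
\emph{$G$-type semigroup} if they are differentiable in $t$ and
\begin{gather*}
\int Q_s(x,z)Q_t(z,y)\,dz=Q_{s+t}(x,y),\qquad
\lim_{t\downarrow0}\int Q_t(x,y)\,dy=1,\\
|Q_t(x,y)|+t\,|\partial_tQ_t(x,y)|\lesssim G_t(x-y).
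\end{gather*}
\end{defi}

We fix such a semigroup. The operators $Q_tg=\int Q_t(\cdot,y)g(y)\,dy$ are
bounded on $C(w)$, uniformly in $t\in(0,1]$; this is the case $\kappa=0$ of
Lemma \ref{lem:weight} below.

\begin{defi}
For $\zeta\le0$, let $B^{\zeta,Q}(w)$ be the Banach space of families
$u=(Q_tu)_{0<t\le1}$ in $C(w)$ such that $Q_s(Q_tu)=Q_{s+t}u$ for $s+t\le1$ and
\[
\|u\|_{\zeta,w}:=\sup_{0<t\le1}t^{-\zeta/\ell}\|Q_tu\|_{L^\infty(w)}<\infty .
\]
The value of $Q_tu$ at $x$ is written $Q_t(x,u)$. A \emph{distribution} is an
element of one of these spaces.
\end{defi}

Distributions form a vector space, because the minimum of two $G$-controlled
weights is $G$-controlled. We identify $g\in C(w)$ with its orbit $(Q_tg)_t$.
The space $C^{\zeta,Q}(w)$ of \cite{HT24}, which is the completion of $C(w)$
for the same norm, is then the closure of $C(w)$ in $B^{\zeta,Q}(w)$. The next
lemma serves to compare the two.

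\begin{lem}\label{lem:closure}
If $\zeta'<\zeta\le0$, then $B^{\zeta,Q}(w)\subset C^{\zeta',Q}(w)$.
\end{lem}

\begin{proof}
Let $s\le1/2$. By the bounds on $Q$ and $\partial_tQ$, the operator
$Q_{s+t/2}-Q_{t/2}$ has norm $\lesssim1\wedge(s/t)$ on $C(w)$. It sends
$Q_{t/2}u$ to $Q_t(Q_su)-Q_tu$. Hence
$\|Q_su-u\|_{\zeta',w}\lesssim\|u\|_{\zeta,w}
\sup_{t\le1}t^{(\zeta-\zeta')/\ell}(1\wedge(s/t))$, which tends to $0$ with $s$.
\end{proof}

\subsection{Temporal weights}

The coordinate $x_1$ plays the role of time. We set
\[
\Omega=\{x\in\bbR^d\,;\,x_1\ne0\},\qquad
\varphi(x)=|x_1|^{1/\mfs_1}\wedge1,\qquad
\varphi(x,y)=\varphi(x)\wedge\varphi(y).
\]

\begin{lem}\label{lem:weight}
Let $w$ be $G$-controlled, $a\ge0$ and $\kappa\in[0,\mfs_1)$. For $t\in(0,1]$
and $x\in\bbR^d$,
\begin{equation}\label{eq:weight}
\int (w^*G_t)(x-y)\,\|x-y\|_\mfs^a\,\varphi(y)^{-\kappa}\,dy
\lesssim t^{a/\ell}\big(\varphi(x)\vee t^{1/\ell}\big)^{-\kappa}.
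\end{equation}
With $\varphi(x,y)$ in place of $\varphi(y)$, the integral is
$\lesssim t^{a/\ell}\varphi(x)^{-\kappa}$. Moreover, if $\varphi^\kappa w|g|\le1$,
then $Q_tg$ is continuous on $\bbR^d$ and
$w|Q_tg|\lesssim(\varphi\vee t^{1/\ell})^{-\kappa}$.
\end{lem}

\begin{proof}
Put $\lambda=t^{1/\ell}$, $\theta=\kappa/\mfs_1<1$ and $b=\lambda^{-\mfs_1}x_1$,
and substitute $y=x-t^{\mfs/\ell}z$. Then
$\varphi(y)^{-\kappa}\le1+\lambda^{-\kappa}|b-z_1|^{-\theta}$, and
$\|z\|_\mfs^aw^*(t^{\mfs/\ell}z)G(z)\lesssim\prod_i(1+|z_i|)^{-3}$ by
\eqref{eq:control}. Since $1+|b|\le(1+|b-z_1|)(1+|z_1|)$,
\[
\int_\bbR\frac{|b-z_1|^{-\theta}}{(1+|z_1|)^3}\,dz_1
\le(1+|b|)^{-\theta}\int_\bbR\frac{1+|b-z_1|^{-\theta}}{(1+|z_1|)^2}\,dz_1
\lesssim(1+|b|)^{-\theta}.
\]
So the integral in \eqref{eq:weight} is
$\lesssim\lambda^a\{1+(\lambda^{\mfs_1}+|x_1|)^{-\theta}\}$, as required. The
variant follows from
$\varphi(x,y)^{-\kappa}\le\varphi(x)^{-\kappa}+\varphi(y)^{-\kappa}$, and the
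bound on $Q_tg$ from $w(x)\le w^*(x-y)w(y)$. For fixed $t$ and bounded $x$, we
have $|Q_t(x,y)g(y)|\lesssim\varphi(y)^{-\kappa}\prod_i(1+|y_i|)^{-3}$, so
$Q_tg$ is continuous by dominated convergence.
\end{proof}

\section{Reconstruction of singular modelled distributions}\label{sec:rec}

From now on $w$, $v$ and $wv$ are $G$-controlled weights.

\subsection{Regularity structures and models}

\begin{defi}
A \emph{regularity structure} $\scT=(\bfA,\bfT,\bfG)$ is given by a locally
finite set $\bfA\subset\bbR$ with a least element $\alpha_0$, a direct sum
$\bfT=\bigoplus_{\alpha\in\bfA}\bfT_\alpha$ of Banach spaces, and a group
$\bfG$ of continuous operators on $\bfT$ such that
$\Gamma\tau-\tau\in\bfT_{<\alpha}:=\bigoplus_{\alpha'<\alpha}\bfT_{\alpha'}$
for $\Gamma\in\bfG$ and $\tau\in\bfT_\alpha$. We write $P_\alpha$ for the
projection onto $\bfT_\alpha$ and $\|\tau\|_\alpha$ for the norm of
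$P_\alpha\tau$.
\end{defi}

\begin{defi}\label{def:model}
A \emph{model} $M=(\Pi,\Gamma)$ consists of linear maps $\Pi_x$ from $\bfT$ to
distributions and of operators $\Gamma_{yx}\in\bfG$, for $x,y\in\bbR^d$, such
that $\Pi_y\Gamma_{yx}=\Pi_x$ and $\Gamma_{zy}\Gamma_{yx}=\Gamma_{zx}$. For
every $\gamma$, the best constants in
\begin{align*}
w(x)|Q_t(x,\Pi_x\tau)|&\le\|\Pi\|_{\gamma,w}\,t^{\alpha/\ell}\|\tau\|_\alpha,\\
w(x)\|\Gamma_{yx}\tau\|_{\alpha'}&\le\|\Gamma\|_{\gamma,w}\,w^*(y-x)\,
\|y-x\|_\mfs^{\alpha-\alpha'}\|\tau\|_\alpha
\end{align*}
must be finite, where $\alpha'<\alpha<\gamma$, $\tau\in\bfT_\alpha$ and
$t\in(0,1]$. Their sum is denoted by $\tri M\tri_{\gamma,w}$.
\end{defi}

\begin{rem}\label{rem:w1}
A standing assumption in \cite[Remark 3.3]{HT24} provides a $G$-controlled
weight $w_1$ such that $ww_1$ is $G$-controlled and $w^*w_1$ is bounded. The
models of that paper are limits of smooth models, with $\Pi_x\tau$ in a Besov
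space of weight $ww_1$, so they are models in the above sense. We keep the
assumption on $w_1$, and use it only through
\begin{equation}\label{eq:reflect}
w^*(-x)\lesssim 1/w_1(-x)\le w_1^*(x)/w_1(0).
\end{equation}
\end{rem}

\subsection{Singular modelled distributions}

\begin{defi}
Let $\eta\le\gamma$. For $f:\Omega\to\bfT_{<\gamma}$, put
$\Delta_{yx}f=f(y)-\Gamma_{yx}f(x)$, and consider the best constants in
\begin{align}
v(x)\|f(x)\|_\alpha&\le\lp f\rp_{\gamma,\eta,v}\,
\varphi(x)^{(\eta-\alpha)\wedge0},\notag\\
v(x)\|\Delta_{yx}f\|_\alpha&\le\|f\|^\#_{\gamma,\eta,v}\,v^*(x-y)\,
\varphi(x,y)^{\eta-\gamma}\|y-x\|_\mfs^{\gamma-\alpha},\label{eq:md}
\end{align}
where $\alpha<\gamma$ and $x,y\in\Omega$. Let $\|f\|_{\gamma,\eta,v}$ be the
best constant in \eqref{eq:md} when only the pairs with
$\|y-x\|_\mfs\le\varphi(x,y)$ are considered. The spaces
$\mcD_v^{\gamma,\eta}(\Gamma)$ and $\mcD_v^{\gamma,\eta}(\Gamma)^\#$ of
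\emph{singular modelled distributions} are defined by the finiteness of
\[
\tri f\tri_{\gamma,\eta,v}=\lp f\rp_{\gamma,\eta,v}+\|f\|_{\gamma,\eta,v}
\quad\text{and}\quad
\tri f\tri^\#_{\gamma,\eta,v}=\lp f\rp_{\gamma,\eta,v}+\|f\|^\#_{\gamma,\eta,v},
\]
respectively.
\end{defi}

\begin{defi}
Put $F_x=\Pi_xf(x)$. An element $\Lambda$ of some $B^{\zeta,Q}(wv)$ is a
\emph{reconstruction} of $f$ if $\Lambda_x:=\Lambda-F_x$ satisfies
\[
\lb\Lambda\rb_{\gamma,\eta,wv}:=\sup_{0<t\le1}\,\sup_{x\in\Omega}\,
t^{-\gamma/\ell}\varphi(x)^{\gamma-\eta}(wv)(x)\,|Q_t(x,\Lambda_x)|<\infty .
\]
\end{defi}

Given two sets of data, the distances $\tri M^{(1)};M^{(2)}\tri$,
$\tri f^{(1)};f^{(2)}\tri^\#$, $\lb\Lambda^{(1)};\Lambda^{(2)}\rb$, etc.\ are
defined by putting the differences of the two versions of $\Pi$, $\Gamma$, $f$,
$\Delta_{yx}f$ and $\Lambda_x$ into the above formulas. In proofs we omit the
subscripts $(\gamma,w)$, $(\gamma,\eta,v)$ and $(\gamma,\eta,wv)$.

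\begin{prop}\label{prop:global}
If $w^*$ is even, then
$\tri f\tri^\#_{\gamma,\eta\wedge\alpha_0,wv}
\lesssim(1+\|\Gamma\|_{\gamma,w})\tri f\tri_{\gamma,\eta,v}$. For two sets of
data of norms at most $R$,
\[
\tri f^{(1)};f^{(2)}\tri^\#_{\gamma,\eta\wedge\alpha_0,wv}
\lesssim(1+R)\big(\tri f^{(1)};f^{(2)}\tri_{\gamma,\eta,v}
+\|\Gamma^{(1)}-\Gamma^{(2)}\|_{\gamma,w}\big).
\]
\end{prop}

\begin{proof}
Only the pairs with $r:=\|y-x\|_\mfs>\phi:=\varphi(x,y)$ need an argument.
Estimating $f(y)$ and $\Gamma_{yx}f(x)$ separately, and using
$(\eta-\alpha')\wedge0\ge\eta\wedge\alpha_0-\alpha'$, we get
\[
(wv)(x)\|\Delta_{yx}f\|_\alpha\lesssim(1+\|\Gamma\|)\lp f\rp\,(w^*v^*)(x-y)
\sum_{\alpha\le\alpha'<\gamma}r^{\alpha'-\alpha}\phi^{\eta\wedge\alpha_0-\alpha'}.
\]
Each summand is at most $r^{\gamma-\alpha}\phi^{\eta\wedge\alpha_0-\gamma}$. For
differences, use the bilinearity of $\Gamma_{yx}f(x)$.
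\end{proof}

\subsection{Reconstruction theorem}

We write $\bfA_\gamma=\{\alpha\in\bfA\,;\,\alpha<\gamma\}\cup\{\gamma\}$, a
finite set.

\begin{lem}\label{lem:coh}
Let $\eta\in(\gamma-\mfs_1,\gamma]$ and $f\in\mcD_v^{\gamma,\eta}(\Gamma)^\#$.
For $x\in\Omega$ and $0<t\le s\le1$,
\[
(wv)(x)\int G_t(x-y)\,|Q_s(y,F_y-F_x)|\,dy
\lesssim\|\Pi\|_{\gamma,w}\|f\|^\#_{\gamma,\eta,v}\,
s^{\gamma/\ell}\varphi(x)^{\eta-\gamma}.
\]
\end{lem}

\begin{proof}
Since $F_y-F_x=\Pi_y\Delta_{yx}f$ and $w(x)\le w^*(x-y)w(y)$,
\begin{multline}\label{eq:coh}
(wv)(x)|Q_s(y,F_y-F_x)|\\
\le\|\Pi\|\,\|f\|^\#\,(w^*v^*)(x-y)\,\varphi(x,y)^{\eta-\gamma}
\sum_{\alpha<\gamma}s^{\alpha/\ell}\|y-x\|_\mfs^{\gamma-\alpha}.
\end{multline}
Now apply Lemma \ref{lem:weight}.
\end{proof}

\begin{thm}\label{thm:rec}
Let $\gamma>0$, $\eta\in(\gamma-\mfs_1,\gamma]$ and
$\zeta=\eta\wedge\alpha_0\wedge0$. For every model, each
$f\in\mcD_v^{\gamma,\eta}(\Gamma)^\#$ has exactly one reconstruction $\mcR f$.
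It lies in $B^{\zeta,Q}(wv)$, and
\[
\|\mcR f\|_{\zeta,wv}\lesssim\|\Pi\|_{\gamma,w}\tri f\tri^\#_{\gamma,\eta,v},
\qquad
\lb\mcR f\rb_{\gamma,\eta,wv}\lesssim\|\Pi\|_{\gamma,w}\|f\|^\#_{\gamma,\eta,v}.
\]
If $\tri M^{(i)}\tri_{\gamma,w}\le R$ and
$\tri f^{(i)}\tri^\#_{\gamma,\eta,v}\le R$ for $i=1,2$, then
\begin{align*}
\|\mcR f^{(1)}-\mcR f^{(2)}\|_{\zeta,wv}&\lesssim
R\big(\|\Pi^{(1)}-\Pi^{(2)}\|_{\gamma,w}
+\tri f^{(1)};f^{(2)}\tri^\#_{\gamma,\eta,v}\big),\\
\lb\mcR f^{(1)};\mcR f^{(2)}\rb_{\gamma,\eta,wv}&\lesssim
R\big(\|\Pi^{(1)}-\Pi^{(2)}\|_{\gamma,w}
+\|f^{(1)};f^{(2)}\|^\#_{\gamma,\eta,v}\big).
\end{align*}
\end{thm}

\begin{proof}
Let $E$ be the Banach space of continuous functions $g$ on $\Omega$ with finite
norm $\|g\|_E=\sup_\Omega\varphi^{\gamma-\eta}wv|g|$. By Lemma \ref{lem:weight},
the $Q_t$, $t\le1$, act on $E$ as a uniformly bounded semigroup and map $E$
into $C(wv)$.

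\medskip\noindent
{\bf (1) Uniqueness.} If $g$ is the difference of two reconstructions, then
$\|Q_tg\|_E=\|Q_{t-s}Q_sg\|_E\lesssim s^{\gamma/\ell}$ for all $s<t$, so $g=0$.

\medskip\noindent
{\bf (2) Existence.} Put $a_t(x)=Q_t(x,F_x)$. This function is continuous on
$\Omega$ by \eqref{eq:coh}, and it belongs to $E$ because
\begin{equation}\label{eq:size}
wv\,|a_t|\le\|\Pi\|\lp f\rp\sum_{\alpha<\gamma}
t^{\alpha/\ell}\varphi^{(\eta-\alpha)\wedge0}.
\end{equation}
We have $(Q_ta_s-a_{s+t})(x)=\int Q_t(x,y)Q_s(y,F_y-F_x)\,dy$, so Lemma
\ref{lem:coh} says that $a$ is an approximate orbit:
\begin{equation}\label{eq:defect}
\|Q_ta_s-a_{s+t}\|_E\lesssim\|\Pi\|\,\|f\|^\#s^{\gamma/\ell}
\qquad(t\le s,\ s+t\le1).
\end{equation}
Let $s_n=2^{-n}$. Given $t\in(0,1]$, choose $m$ with $s_m<t\le2s_m$. For $N\ge m$,
\[
Q_{t-s_N}a_{s_N}-a_t=\big(Q_{t-s_m}a_{s_m}-a_t\big)
+\sum_{n=m}^{N-1}Q_{t-s_n}\big(Q_{s_{n+1}}a_{s_{n+1}}-a_{s_n}\big).
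\]
Each bracket is bounded by \eqref{eq:defect}, and $\gamma>0$. Hence
$u_t:=\lim_NQ_{t-s_N}a_{s_N}$ exists in $E$, and
\begin{equation}\label{eq:shadow}
\|u_t-a_t\|_E\lesssim\|\Pi\|\,\|f\|^\#t^{\gamma/\ell}.
\end{equation}
The definition gives $Q_su_t=u_{s+t}$. In particular $u_t=Q_{t/2}u_{t/2}$
extends to an element of $C(wv)$. By \eqref{eq:size} and \eqref{eq:shadow},
\[
wv\,|u_t|\lesssim\|\Pi\|\,\tri f\tri^\#\sum_{\alpha\in\bfA_\gamma}
t^{\alpha/\ell}\varphi^{(\eta-\alpha)\wedge0}.
\]
Applying $Q_t$ and \eqref{eq:weight} replaces $\varphi$ by $t^{1/\ell}$ here, so
$wv|u_{2t}|\lesssim\|\Pi\|\,\tri f\tri^\#t^{\zeta/\ell}$. Thus
$\mcR f:=(u_t)_t$ satisfies the first bound, and \eqref{eq:shadow} is the
second.

\medskip\noindent
{\bf (3) Differences.} The expressions $\Pi_xf(x)$ and $\Pi_y\Delta_{yx}f$ are
bilinear. Hence \eqref{eq:size} and \eqref{eq:defect} hold for
$a^{(1)}-a^{(2)}$, with each product of two norms replaced by $R$ times the sum
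of the two corresponding distances. The rest of step (2) is linear in $a$.
\end{proof}

Applying the theorem with $(\eta\wedge\alpha_0,wv)$ in place of $(\eta,v)$ and
using Proposition \ref{prop:global}, we obtain the following.

\begin{cor}\label{cor:rec}
Let $w^*$ be even, $w^2v$ be $G$-controlled, $\gamma>0$, $\eta\le\gamma$ and
$\eta\wedge\alpha_0>\gamma-\mfs_1$. Each $f\in\mcD_v^{\gamma,\eta}(\Gamma)$ has
exactly one reconstruction $\mcR f$ with parameters
$(\gamma,\eta\wedge\alpha_0,w^2v)$, and
\[
\|\mcR f\|_{\eta\wedge\alpha_0\wedge0,w^2v}
+\lb\mcR f\rb_{\gamma,\eta\wedge\alpha_0,w^2v}
\lesssim\|\Pi\|_{\gamma,w}(1+\|\Gamma\|_{\gamma,w})\tri f\tri_{\gamma,\eta,v}.
\]
It is locally Lipschitz in $(M,f)$ for the corresponding distances.
\end{cor}

\begin{rem}\label{rem:example}
These are Theorem 3.7 and Corollary 3.9 of \cite{HT24}, with two corrections.
(The evenness of $w^*$ is a hypothesis of their Proposition 3.5(iii), from
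which their corollaries are deduced.) First, $\mcR f$ is asserted there to lie
in $C^{\zeta,Q}(wv)$. We obtain the same norm bound and, by Lemma
\ref{lem:closure}, membership in $C^{\zeta',Q}(wv)$ for all $\zeta'<\zeta$.
Second, their corollary bounds $\lb\mcR f\rb$ by $\|f\|_{\gamma,\eta,v}$ rather
than by $\tri f\tri_{\gamma,\eta,v}$.

Both corrections are necessary. Take the heat semigroup on $\bbR$, $w=v=1$,
$\bfT=\bfT_0=\bbR$, $\Pi_x1=1$, $\gamma=1/2$, $\eta=0$ and $f=\mathrm{sgn}$.
Then $f\in\mcD_v^{\gamma,\eta}(\Gamma)^\#$ and $\zeta=0$. A reconstruction
satisfies $Q_t(x,\Lambda)\to\mathrm{sgn}(x)$ on $\Omega$, so it is not in
$C^{0,Q}(1)$, which is the space of bounded continuous functions. Moreover
$\|f\|_{\gamma,\eta,v}=0$, while $\lb\Lambda\rb\ne0$ since $Q_t\Lambda$ is
continuous.
\end{rem}

\section{Multilevel Schauder estimate}\label{sec:sch}

\subsection{Regularizing kernels}

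\begin{defi}\label{def:K}
Let $\bar\beta,\delta>0$. Continuous kernels $K_t(x,y)$, $t>0$, form a
\emph{$\bar\beta$-regularizing kernel} if
$\int K_s(x,z)Q_t(z,y)\,dz=K_{s+t}(x,y)$ and if, for $|k|_\mfs<\delta$, the
derivatives $\partial_x^kK_t$ exist and satisfy, with $\|h\|_\mfs\le t^{1/\ell}$,
\begin{gather}
|\partial_x^kK_t(x,y)|\le C_K\,t^{(\bar\beta-|k|_\mfs)/\ell-1}G_t(x-y),
\label{eq:K1}\\
\Big|\partial_x^kK_t(x+h,y)-\sum_{|k+l|_\mfs<\delta}\frac{h^l}{l!}
\partial_x^{k+l}K_t(x,y)\Big|
\le C_K\|h\|_\mfs^{\delta-|k|_\mfs}\,t^{(\bar\beta-\delta)/\ell-1}G_t(x-y).
\label{eq:K2}
\end{gather}
\end{defi}

We fix such a kernel and $\beta\in(0,\bar\beta]$. For a distribution $u$ and
$t\in(0,1]$, put
\[
\partial^kK_t(x,u)=\int\partial_x^kK_{t/2}(x,y)\,Q_{t/2}(y,u)\,dy,\qquad
\partial^kK(x,u)=\int_0^1\partial^kK_t(x,u)\,dt,
\]
the latter when it converges. By the convolution property, the times
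$(t/2,t/2)$ can be replaced by any $(s,t-s)$. So the first expression is
continuous in $t$, and has its usual meaning when $u$ is a function.

We measure the order of $u$ at a single point by the seminorm
\[
[u]_{\alpha,x}=\sup_{0<t\le1}t^{-\alpha/\ell}\int G_t(x-y)\,|Q_t(y,u)|\,dy .
\]
By \eqref{eq:K1},
\begin{equation}\label{eq:Kt}
|\partial^kK_t(x,u)|\lesssim C_K\,t^{(\alpha+\bar\beta-|k|_\mfs)/\ell-1}
[u]_{\alpha,x}.
\end{equation}
If $[u]_{\alpha,x}<\infty$ and $\alpha+\beta<\delta$, we can therefore define
the \emph{Taylor polynomial}
\[
T_x^\alpha u=\sum_{|k|_\mfs<\alpha+\beta}\frac{X^k}{k!}\,\partial^kK(x,u)
\]
in the variables $X=(X_1,\dots,X_d)$. Its coefficients are
$\lesssim C_K[u]_{\alpha,x}$. For a polynomial
$p=\sum_{|k|_\mfs<\delta}p_kX^k$ and $r>0$, we write
\[
|p|_r=\max_k\,r^{|k|_\mfs}|p_k|,\qquad(\bar\Gamma_{yx}p)(X)=p(X+y-x).
\]
The binomial formula gives $|\bar\Gamma_{yx}p|_r\lesssim|p|_r$ when
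$\|y-x\|_\mfs\le r$. We call $\alpha$ \emph{non-resonant} if
$\alpha+\beta<\delta$ and either $\beta<\bar\beta$ or
$\alpha+\beta\notin\bbN[\mfs]$.

\begin{lem}[Cancellation]\label{lem:key}
Let $y\in\bbR^d$ and $r>0$. For $i=1,\dots,n$, let $\alpha_i$ be non-resonant,
$\|y-x_i\|_\mfs\le r$ and $[u_i]_{\alpha_i,x_i}<\infty$. If
$u_1+\dots+u_n=0$, then
\[
\Big|\sum_i\bar\Gamma_{yx_i}T_{x_i}^{\alpha_i}u_i\Big|_r
\lesssim C_K\sum_ir^{\alpha_i+\beta}[u_i]_{\alpha_i,x_i}.
\]
\end{lem}

\begin{proof}
Put $\rho=(2r^\ell)\wedge1$ and consider the jet of the large scale part of $Ku$,
\[
S_xu=\sum_{|k|_\mfs<\delta}\frac{X^k}{k!}\int_\rho^1\partial^kK_t(x,u)\,dt .
\]
It is linear in $u$ and involves no exponent $\alpha$, so $\sum_iS_yu_i=0$. It
is thus enough to compare each $\bar\Gamma_{yx_i}T_{x_i}^{\alpha_i}u_i$ with
$S_yu_i$. For this we show that, if $\alpha$ is non-resonant and
$\|y-x\|_\mfs\le r$,
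\[
|T_x^\alpha u-S_xu|_r+|\bar\Gamma_{yx}S_xu-S_yu|_r
\lesssim C_K\,r^{\alpha+\beta}[u]_{\alpha,x}.
\]
We use the following elementary bounds, in which
$t^{\bar\beta/\ell}\le t^{\beta/\ell}$ settles the cases $\theta\ne0$:
\begin{equation}\label{eq:elem}
\int_0^\rho t^{(\theta+\bar\beta-\beta)/\ell}\frac{dt}t\lesssim r^\theta
\quad(\theta>0),\qquad
\int_\rho^1t^{(\theta+\bar\beta-\beta)/\ell}\frac{dt}t\lesssim r^\theta
\quad(\theta<0\text{ or }\theta=0<\bar\beta-\beta).
\end{equation}

Let $\theta=\alpha+\beta-|k|_\mfs$. The coefficient of $X^k/k!$ in
$T_x^\alpha u-S_xu$ is $\int_0^\rho\partial^kK_t(x,u)\,dt$ if $\theta>0$, and
$-\int_\rho^1\partial^kK_t(x,u)\,dt$ otherwise. By \eqref{eq:Kt} and
\eqref{eq:elem}, it is $\lesssim C_Kr^\theta[u]_{\alpha,x}$.

The coefficient of $X^k/k!$ in $S_yu-\bar\Gamma_{yx}S_xu$ is the remainder in
\eqref{eq:K2}, with $h=y-x$ and at time $t/2$, tested against $Q_{t/2}u$ and
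integrated over $\rho<t<1$. For these $t$ we have
$\|h\|_\mfs\le(t/2)^{1/\ell}$. So, by \eqref{eq:elem} with the negative
exponent $\alpha+\beta-\delta$, the coefficient is
\[
\lesssim C_K\,r^{\delta-|k|_\mfs}[u]_{\alpha,x}
\int_\rho^1t^{(\alpha+\bar\beta-\delta)/\ell}\frac{dt}t
\lesssim C_K\,r^{\alpha+\beta-|k|_\mfs}[u]_{\alpha,x}.\qedhere
\]
\end{proof}

The lemma will be applied to three kinds of distributions.

\begin{lem}\label{lem:local}
Let $\eta\in(\gamma-\mfs_1,\gamma]$, and let $\Lambda\in B^{\zeta,Q}(wv)$ be a
reconstruction of $f\in\mcD_v^{\gamma,\eta}(\Gamma)^\#$. For $\alpha<\gamma$,
$\tau\in\bfT_\alpha$ and $x\in\bbR^d$ (with $x\in\Omega$ in the last line),
\begin{align*}
(wv)(x)\,[\Lambda]_{\zeta,x}&\lesssim\|\Lambda\|_{\zeta,wv},\\
w(x)^2\,[\Pi_x\tau]_{\alpha,x}&\lesssim
\|\Pi\|_{\gamma,w}(1+\|\Gamma\|_{\gamma,w})\|\tau\|_\alpha,\\
(wv)(x)\,[\Lambda_x]_{\gamma,x}&\lesssim
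\big(\lb\Lambda\rb_{\gamma,\eta,wv}
+\|\Pi\|_{\gamma,w}\|f\|^\#_{\gamma,\eta,v}\big)\varphi(x)^{\eta-\gamma}.
\end{align*}
\end{lem}

\begin{proof}
The first bound is immediate from Lemma \ref{lem:weight}. For the second,
$\Pi_x\tau=\Pi_y\Gamma_{yx}\tau$ and \eqref{eq:reflect} give
\[
w(x)^2|Q_t(y,\Pi_x\tau)|\lesssim\|\Pi\|(1+\|\Gamma\|)\|\tau\|_\alpha\,
(w^*w_1^*)(x-y)\sum_{\alpha'\le\alpha}t^{\alpha'/\ell}
\|y-x\|_\mfs^{\alpha-\alpha'},
\]
and we integrate by Lemma \ref{lem:weight}. For the third, write
$Q_t(y,\Lambda_x)=Q_t(y,\Lambda_y)+Q_t(y,F_y-F_x)$, and apply Lemma
\ref{lem:weight} to the first term and Lemma \ref{lem:coh} to the second.
\end{proof}

\subsection{Compatible models and multilevel Schauder estimate}

\begin{defi}
Let $\bar\scT=(\bar\bfA,\bar\bfT,\bar\bfG)$ be a second regularity structure,
with $X^k\in\bar\bfT_{|k|_\mfs}$ for all $k$. An \emph{abstract integration} of
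order $\beta$ is a continuous linear map $\mcI:\bfT\to\bar\bfT$ sending
$\bfT_\alpha$ into $\bar\bfT_{\alpha+\beta}$. Given a model $M$ for $\scT$,
define $\mcJ(x)$ on $\bfT_{<\delta-\beta}$ by
$\mcJ(x)\tau=\sum_\alpha T_x^\alpha\Pi_xP_\alpha\tau$. A model
$\bar M=(\bar\Pi,\bar\Gamma)$ for $\bar\scT$ is \emph{compatible} with $M$ if
$\bar\Pi_xX^k=(\cdot-x)^k$, if $\bar\Gamma_{yx}$ acts on polynomials as above,
and if
\[
\bar\Gamma_{yx}\big(\mcI+\mcJ(x)\big)=\big(\mcI+\mcJ(y)\big)\Gamma_{yx}
\qquad\text{on }\bfT_{<\delta-\beta}.
\]
The pair is \emph{$K$-admissible} if moreover $\alpha_0>-\bar\beta$ and
$\bar\Pi_x(\mcI+\mcJ(x))\tau=K(\cdot,\Pi_x\tau)$ for
$\tau\in\bfT_{<\delta-\beta}$.
\end{defi}

Below, $\|\mcI\|$ is the operator norm of $\mcI$ on $\bfT_{<\gamma}$.

\begin{thm}\label{thm:sch}
Let $w^2v$ be $G$-controlled, $\gamma\in\bbR$ with $\gamma+\beta<\delta$,
$\eta\in(\gamma-\mfs_1,\gamma]$ and $\zeta\le\eta\wedge\alpha_0\wedge0$. If
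$\beta=\bar\beta$, assume that $\alpha+\beta\notin\bbN[\mfs]$ for all
$\alpha\in\bfA_\gamma\cup\{\zeta\}$. Let $(M,\bar M)$ be compatible, and let
$\Lambda\in B^{\zeta,Q}(wv)$ be a reconstruction of
$f\in\mcD_v^{\gamma,\eta}(\Gamma)^\#$. Then
\[
\mcK f(x):=\mcI f(x)+\mcJ(x)f(x)+T_x^\gamma\Lambda_x\qquad(x\in\Omega)
\]
defines an element of $\mcD_{w^2v}^{\gamma+\beta,\zeta+\beta}(\bar\Gamma)^\#$, and
\begin{align}
\lp\mcK f\rp_{\gamma+\beta,\zeta+\beta,w^2v}
&\lesssim\|\mcI\|\lp f\rp_{\gamma,\eta,v}+C_KL_1,\label{eq:sch1}\\
\|\mcK f\|^\#_{\gamma+\beta,\zeta+\beta,w^2v}
&\lesssim\|\mcI\|\,\|f\|^\#_{\gamma,\eta,v}+C_KL_2,\label{eq:sch2}
\end{align}
where
\begin{align*}
L_1&=\|\Pi\|_{\gamma,w}(1+\|\Gamma\|_{\gamma,w})\tri f\tri^\#_{\gamma,\eta,v}
+\lb\Lambda\rb_{\gamma,\eta,wv}+\|\Lambda\|_{\zeta,wv},\\
L_2&=\|\Pi\|_{\gamma,w}(1+\|\Gamma\|_{\gamma,w})\|f\|^\#_{\gamma,\eta,v}
+\lb\Lambda\rb_{\gamma,\eta,wv}.
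\end{align*}
For two sets of data with $\tri M^{(i)}\tri_{\gamma,w}\le R$ and
$\tri f^{(i)}\tri^\#_{\gamma,\eta,v}\le R$,
\[
\tri\mcK f^{(1)};\mcK f^{(2)}\tri^\#_{\gamma+\beta,\zeta+\beta,w^2v}
\lesssim\|\mcI\|\,\tri f^{(1)};f^{(2)}\tri^\#_{\gamma,\eta,v}+C_KD,
\]
where
\begin{align*}
D&=(1+R)^2\big(\tri M^{(1)};M^{(2)}\tri_{\gamma,w}
+\tri f^{(1)};f^{(2)}\tri^\#_{\gamma,\eta,v}\big)\\
&\quad+\lb\Lambda^{(1)};\Lambda^{(2)}\rb_{\gamma,\eta,wv}
+\|\Lambda^{(1)}-\Lambda^{(2)}\|_{\zeta,wv}.
\end{align*}
If $\gamma>0$, the last two terms of $D$ may be omitted.
\end{thm}

\begin{proof}
Write $W=w^2v$. All exponents in $\bfA_\gamma\cup\{\zeta\}$ are non-resonant.
The terms $\mcI f(x)$ and $\mcI\Delta_{yx}f$ obey the required bounds because
$\mcI$ raises degrees by exactly $\beta$. It remains to treat the polynomial
terms.

\medskip\noindent
{\bf (1) Size.} Fix $x\in\Omega$ and let $r=\varphi(x)\le1$. Put
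$u_\alpha=\Pi_xP_\alpha f(x)$ for $\alpha<\gamma$, and $u_\gamma=\Lambda_x$. Then
\[
\mcK f(x)-\mcI f(x)=\sum_{\alpha\in\bfA_\gamma}T_x^\alpha u_\alpha,
\qquad\sum_{\alpha\in\bfA_\gamma}u_\alpha-\Lambda=0 .
\]
Lemma \ref{lem:local} gives $W(x)[\Lambda]_{\zeta,x}\lesssim L_1$ and
$W(x)[u_\alpha]_{\alpha,x}\lesssim L_1r^{(\eta-\alpha)\wedge0}\le L_1r^{\zeta-\alpha}$.
So Lemma \ref{lem:key}, with all points equal to $x$, yields
\[
W(x)\,\big|\mcK f(x)-\mcI f(x)-T_x^\zeta\Lambda\big|_r
\lesssim C_KL_1\,r^{\zeta+\beta}.
\]
The coefficients of $W(x)T_x^\zeta\Lambda$ are $\lesssim C_KL_1$. Hence the
coefficient of $X^k$ in $W(x)(\mcK f-\mcI f)(x)$ is
$\lesssim C_KL_1r^{(\zeta+\beta-|k|_\mfs)\wedge0}$. This proves \eqref{eq:sch1}.

\medskip\noindent
{\bf (2) Increments.} Fix distinct $x,y\in\Omega$ and let $r=\|y-x\|_\mfs$. Now
put $u_\alpha=\Pi_yP_\alpha\Delta_{yx}f$ for $\alpha<\gamma$, and
$u_\gamma=\Lambda_y$. By compatibility,
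\begin{equation}\label{eq:increment}
\mcK f(y)-\bar\Gamma_{yx}\mcK f(x)=\mcI\Delta_{yx}f+p,\qquad
p:=\sum_{\alpha\in\bfA_\gamma}T_y^\alpha u_\alpha
-\bar\Gamma_{yx}T_x^\gamma\Lambda_x,
\end{equation}
and $\sum_\alpha u_\alpha-\Lambda_x=0$ because $\Pi_y\Delta_{yx}f=F_y-F_x$. Set
$\omega=W^*(x-y)\varphi(x,y)^{\eta-\gamma}$. Lemma \ref{lem:local},
\eqref{eq:md} and the moderation of the weights give
\begin{equation}\label{eq:pieces}
W(x)[u_\alpha]_{\alpha,y}\lesssim L_2\,\omega\,r^{\gamma-\alpha},\qquad
W(x)[\Lambda_x]_{\gamma,x}\lesssim L_2\,\omega .
\end{equation}
So Lemma \ref{lem:key} yields
\begin{equation}\label{eq:p}
W(x)\,|p|_r\lesssim C_KL_2\,\omega\,r^{\gamma+\beta}.
\end{equation}
Since $\zeta\le\eta$, this proves \eqref{eq:sch2}.

\medskip\noindent
{\bf (3) Differences.} The maps $T_x^\alpha$, and $\bar\Gamma_{yx}$ on
polynomials, are linear and do not depend on the model. We may thus apply Lemma
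\ref{lem:key} to the difference of the two vanishing sums in each of the steps
(1) and (2). The proof of Lemma \ref{lem:local} only estimates expressions that
are linear in $\Lambda$ or $\Lambda_y$, bilinear in $(\Pi,\Delta f)$, or
trilinear in $(\Pi,\Gamma,\tau)$. Changing one factor at a time, we see that the
seminorm bounds in (1) and (2) hold for the differences, with $D$ in place of
$L_1$ and $L_2$. Finally, if $\gamma>0$ then $\Lambda^{(i)}=\mcR f^{(i)}$, and
Theorem \ref{thm:rec} bounds the last two terms of $D$ by the first.
\end{proof}

The constant coefficient of \eqref{eq:p} identifies the reconstruction of
$\mcK f$.

\begin{thm}\label{thm:commute}
In Theorem \ref{thm:sch}, suppose also that $\zeta+\bar\beta>0$ and that
$(M,\bar M)$ is $K$-admissible. Then $K\Lambda:=K(\cdot,\Lambda)$ belongs to
$C(wv)$ and is a reconstruction of $\mcK f$, with
$\lb K\Lambda\rb_{\gamma+\beta,\zeta+\beta,w^2v}\lesssim C_KL_2$. For two sets of
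data, the corresponding distance is $\lesssim C_KD$.
\end{thm}

\begin{proof}
Each $K_t(\cdot,\Lambda)$ is continuous by dominated convergence. By
\eqref{eq:Kt} and Lemma \ref{lem:local}, their integral converges in $C(wv)$.
Keep the notation of step (2) above. By admissibility,
$K\Lambda-\bar\Pi_x\mcK f(x)$ is the function whose value at $y\in\Omega$ is
\[
K(y,\Lambda_x)-\big(\bar\Gamma_{yx}T_x^\gamma\Lambda_x\big)_0
=p_0+\sum_{\alpha\in\bfA_\gamma,\ \alpha+\beta\le0}K(y,u_\alpha),
\]
where the subscript $0$ denotes the constant coefficient. We bound $p_0$ by
\eqref{eq:p}; it vanishes if $\gamma+\beta\le0$. Since $\alpha+\bar\beta>0$,
\eqref{eq:Kt} and \eqref{eq:pieces} give
$W(x)|K(y,u_\alpha)|\lesssim C_KL_2\,\omega\,r^{\gamma-\alpha}$. All the powers
of $r$ that occur are thus at least $(\gamma+\beta)\vee0$. Integrating against
$Q_t(x,y)$ by Lemma \ref{lem:weight}, we get
\[
W(x)\big|Q_t\big(x,K\Lambda-\bar\Pi_x\mcK f(x)\big)\big|
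\lesssim C_KL_2\,t^{(\gamma+\beta)/\ell}\varphi(x)^{\eta-\gamma}.
\]
Differences are handled as in step (3).
\end{proof}

\begin{cor}\label{cor:sch}
Keep the hypotheses of Theorem \ref{thm:sch} on the exponents and the models.
Let $w^*$ be even, $w^3v$ be $G$-controlled and $\alpha_0>\gamma-\mfs_1$. Let
$f\in\mcD_v^{\gamma,\eta}(\Gamma)$ and $\Lambda\in B^{\zeta,Q}(w^2v)$ be such that
\[
L:=\|\Pi\|_{\gamma,w}(1+\|\Gamma\|_{\gamma,w})^2\tri f\tri_{\gamma,\eta,v}
+\lb\Lambda\rb_{\gamma,\eta\wedge\alpha_0,w^2v}<\infty .
\]
Then $\mcK f\in\mcD_{w^3v}^{\gamma+\beta,\zeta+\beta}(\bar\Gamma)$, and
\begin{align*}
\lp\mcK f\rp_{\gamma+\beta,\zeta+\beta,w^3v}
&\lesssim\|\mcI\|\lp f\rp_{\gamma,\eta,v}
+C_K\big(L+\|\Lambda\|_{\zeta,w^2v}\big),\\
\|\mcK f\|_{\gamma+\beta,\zeta+\beta,w^3v}
&\lesssim\|\mcI\|\,\|f\|_{\gamma,\eta,v}+C_KL .
\end{align*}
It is locally Lipschitz in $(M,f,\Lambda)$, and in $(M,f)$ if $\gamma>0$.
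\end{cor}

\begin{proof}
Apply Proposition \ref{prop:global} and Theorem \ref{thm:sch} with
$(\eta\wedge\alpha_0,wv)$ in place of $(\eta,v)$. The term $\mcI\Delta_{yx}f$ in
\eqref{eq:increment} is estimated pair by pair, so it only requires
$\|f\|_{\gamma,\eta,v}$.
\end{proof}

\begin{rem}\label{rem:compare}
Theorem \ref{thm:sch} and Corollary \ref{cor:sch} are Theorem 4.4 and
Corollary 4.6 of \cite{HT24}, with $\gamma+\bar\beta<\delta$ relaxed to
$\gamma+\beta<\delta$. The norms of $\Lambda$ in our corollary are dominated by
the ones used there. Three further differences should be noted.
\begin{itemize}
\item[(i)]
The Lipschitz estimate is printed there without terms in $\Lambda^{(i)}$. We
obtain that form for $\gamma>0$. For $\gamma\le0$ the reconstruction is not
determined by $(M,f)$, so such terms are needed in general.
\item[(ii)]
The second inequality of their corollary has $\|f\|_{\gamma,\eta,v}$ where our
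$L$ has $\tri f\tri_{\gamma,\eta,v}$. Their deduction from Proposition 3.5(iii)
gives the latter, as in Remark \ref{rem:example}, and this is the form we prove.
\item[(iii)]
Theorem \ref{thm:commute}, on which the other results do not depend, is stated
without proof in \cite[Theorem 4.5]{HT24}, and without the factor
$1+\|\Gamma\|_{\gamma,w}$ contained in $L_2$. We prove it only with this factor.
\end{itemize}
\end{rem}

\end{document}
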